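# A short proof of the differentiability of the arithmetic volume along base conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikoma proved that the arithmetic volume of an adelic $\mathbb R$-Cartier divisor is differentiable with respect to a prescribed order of vanishing along a prime divisor, and that the derivative is an arithmetic restricted positive intersection number. We give a short proof of this theorem in full generality. It rests on one elementary inequality, which bounds the cardinality of a finite set of rational functions by an arithmetic intersection number. Applied on the divisor, it gives the upper bound for the derivative. Applied on the ambient variety, together with the Khovanskii–Teissier inequality, it gives the lower bound.

## 1. Introduction

### 1.1. Definitions and statement

We follow [Iko18]. Let $X$ be a normal, projective, geometrically connected variety of dimension $d\ge1$ over a number field $K$. Let $Y$ be a prime Cartier divisor on $X$.

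An *adelic divisor* means an adelic $\mathbb R$-Cartier divisor $\overline D=(D,(g_v)_v)$ in the sense of [Mor]. Here $v$ is a finite place or $\infty$, and $g_\infty$ is a Green function on the space of all complex points. We call $\overline D$ *integral* if $D$ is Cartier. We write $\overline D\ge0$ if $D\ge0$ and all $g_v\ge0$.

A nonzero rational function $\phi$ defines $\widehat{(\phi)}=((\phi),(-\log|\phi|_v)_v)$. Real linear combinations of such divisors are called *$\mathbb R$-principal*. For $c\in\mathbb R$, we write $[c]$ for the zero divisor with $g_\infty=c$ and all other $g_v=0$.

A *modification* is a birational morphism $\pi\colon X'\to X$ with $X'$ normal and projective. It is an isomorphism over the generic point of $Y$, and $Y'$ denotes the strict transform of $Y$. We identify adelic divisors with their pull-backs and write $\operatorname{ord}_Y$ for $\operatorname{ord}_{Y'}$.

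A *pair* $\mathbf N=(\overline N;E)$ consists of an adelic divisor $\overline N$ on a modification and an $\mathbb R$-Cartier divisor $E$ on $X$. Pairs form a real vector space, and we identify $\overline N$ with $(\overline N;0)$. The pair is

- *effective* if $\overline N\ge0$ and $\pi_*N\ge E$;
- *$Y$-effective* if it is effective and $\operatorname{ord}_YN=\operatorname{ord}_YE$.

The word *strictly* adds the condition $\inf g_\infty>0$. Put
$$\widehat\Gamma(\mathbf N)=\{\phi\in\operatorname{Rat}(X)^\times:\ \mathbf N+\widehat{(\phi)}\text{ is strictly effective}\}\cup\{0\},$$
$$\ell(\mathbf N)=\log\#\widehat\Gamma(\mathbf N),\qquad \widehat{\operatorname{vol}}(\mathbf N)=\limsup_{m\to\infty}\frac{\ell(m\mathbf N)}{m^{d+1}/(d+1)!}.$$

The next three notions refer to a fixed modification.

- An adelic divisor is *w-ample* if it is a positive combination $\sum a_i\overline A_i$ of integral ones, with $A_i$ ample and $H^0(mA_i)$ spanned by $\widehat\Gamma(m\overline A_i)$ for all large $m$.
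- A pair $\mathbf N$ is *$Y$-big* if $\mathbf N-\overline A$ is strictly $Y$-effective for some w-ample $\overline A$.
- A pair $\mathbf N$ is *$Y$-pseudo-effective* if $\mathbf N+\overline B$ is $Y$-big for every $Y$-big adelic divisor $\overline B$.

A *$Y$-approximation* of a $Y$-big pair $\mathbf D$ is a nef and $Y$-big adelic divisor $\overline M$ on a smooth modification such that $\mathbf D-\overline M$ is $Y$-pseudo-effective. For nef $\overline M$, write $h_Y(\overline M)=\widehat{\deg}\big((\overline M|_{Y'})^{d}\big)$. The *arithmetic restricted positive intersection number* is
$$\langle\mathbf D^{d}\rangle|_Y=\sup\{h_Y(\overline M):\ \overline M\text{ is a $Y$-approximation of }\mathbf D\}.$$

**Theorem.** *Let $\mathbf D=(\overline D;E)$ be a $Y$-big pair on $X$ with $\operatorname{ord}_YE>0$. Put*
$$\mathbf D_r=(\overline D;E+rY),\qquad F(r)=\widehat{\operatorname{vol}}(\mathbf D_r),\qquad P=\langle\mathbf D^d\rangle|_Y .$$
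*Then $P$ is finite, and there is $C>0$ such that*
$$(1-C\eta)^dP\ \le\ \frac{F(r)-F(s)}{(d+1)(s-r)}\ \le\ (1+C\eta)^dP \tag{1}$$
*whenever $0<\eta<1/C$ and $-\eta\le r<s\le\eta$. In particular, $F$ is two-sided differentiable at $0$, and*
$$\lim_{r\to0}\frac{\widehat{\operatorname{vol}}(\overline D;E)-\widehat{\operatorname{vol}}(\overline D;E+rY)}{r}=(d+1)\,\langle(\overline D;E)^d\rangle|_Y .$$

The last assertion is Theorem A, the main theorem of [Iko18].

### 1.2. Previous work

The geometric prototype is due to Boucksom–Favre–Jonsson [BFJ] and Lazarsfeld–Mustață [LM]. Chen [Che] proved differentiability of the arithmetic volume along arithmetic divisors. Ikoma extended this to real coefficients [Iko15] and to pairs [Iko16], with the base condition held fixed.

For a varying base condition, the only proof I know is Ikoma's [Iko18]. It develops two kinds of arithmetic restricted volume for pairs and proves a Fujita approximation theorem in that setting. It then combines a lifting result for small sections, the estimates of Yuan and Moriwaki for flags over large primes, and slices of the associated Newton–Okounkov bodies. Finally, it uses continuity and log-concavity of the volume of pairs to pass from rational to real coefficients.

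### 1.3. What is new

The theorem is Ikoma's; the contribution here is the proof. It uses none of the tools in the preceding paragraph and no earlier differentiability theorem. It treats real coefficients and both one-sided derivatives at once. Apart from resolution of singularities, its inputs are the five standard facts in Section 2, none of which involves base conditions or restricted volumes.

Two steps account for the simplification.

1. **A uniform counting inequality (Lemma 1).** For a finite set $S$ of rational functions, $\log\#S$ is bounded by the self-intersection number of an explicit nef divisor, up to a small explicit error. This replaces Fujita approximation, both on $X$ and on $Y$.
2. **A numerical lower bound (Lemma 4).** The volume that a nef divisor loses when its sections must vanish along $Y$ is estimated by the Khovanskii–Teissier inequality. No section has to be lifted from $Y$ to $X$.

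Several ideas are borrowed. Lemma 1 uses Okounkov's leading monomials (see [LM]) and the filtration by minima, as in Boucksom–Chen [BC]. Related effective bounds were proved by Yuan and Zhang [YZ]. The nef divisors we use are the usual moving parts of small sections. As in [Iko18], we filter by order of vanishing for the upper bound, compare with a single approximation for the lower bound, and count cosets in the manner of [Yua].

Theorem B of [Iko18], a separate continuity statement at $\operatorname{ord}_YE=0$, is neither used nor reproved.

## 2. Standard facts

Intersection numbers are normalized over $\mathbb Z$, so they do not depend on the ground field. They are multilinear, invariant under birational pull-back, and unchanged by adding $\mathbb R$-principal divisors. Nefness is preserved by sums, pull-backs, restrictions and adding $\mathbb R$-principal divisors.

In (F1) and (F2), the variety is any normal projective variety of dimension $n\ge0$ over a number field. In (F3) and (F4), it is a modification of $X$. We may always pass to a resolution.

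**(F1) Finiteness** [Mor, Chapters 4 and 5]. For an adelic divisor $\overline N$, the group
$$\Lambda(\overline N)=\{\phi\in H^0(N):\ |\phi|_v\le e^{g_v}\text{ for all finite }v\}$$
is a full lattice in the $\mathbb Q$-vector space $H^0(N)$. It is normed by $\|\phi\|=\sup|\phi|e^{-g_\infty}$, and its open unit ball is $\widehat\Gamma(\overline N)$. The volume of $\overline N$ is finite.

In particular, if $N\ge0$, then $\overline N+\widehat{(q)}+[c]\ge0$ for some integer $q\ge1$ and some $c>0$.

**(F2) Hilbert–Samuel formula** [Mor, §5.1 and Theorem 5.3.2]. If $\overline M$ is nef, then
$$\ell(m\overline M)=\frac{\overline M^{\,n+1}}{(n+1)!}\,m^{n+1}+o(m^{n+1}).$$
For $n=0$, this is the classical lattice point count in a number field.

**(F3) Bézout inequality.** If $\overline M$ is nef and $\overline N\ge0$, then
$$\overline M^{\,d}\cdot\overline N\ \ge\ \operatorname{ord}_Y(N)\,h_Y(\overline M).$$
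Indeed, by the arithmetic Bézout formula ([CT, Theorem 4.1]; see [BS, §4] for real coefficients), the left side is the $\overline M$-height of the cycle $N$ plus integrals of the Green functions of $\overline N$ against positive measures. The integrals are nonnegative, and so is the height of each component of $N$.

**(F4) Khovanskii–Teissier inequality.** If $\overline M$ and $\overline L$ are nef, then
$$\overline M^{\,d}\cdot\overline L\ \ge\ \big(\overline M^{\,d+1}\big)^{d/(d+1)}\big(\overline L^{\,d+1}\big)^{1/(d+1)}.$$
This is the infinitesimal form of Yuan's Brunn–Minkowski inequality [Yua], extended to adelic divisors in [Mor, §5.3]. See also [Iko15, Theorem 2.9].

**(F5) Lattice points.** Let $\Lambda$ be a normed lattice of rank $b$ with successive minima $\lambda_1,\dots,\lambda_b$. Put $\Lambda^t=\{f\in\Lambda:\|f\|\le e^{-t}\}$ and
$$\mu(\Lambda)=\int_0^\infty\dim_{\mathbb Q}\langle\Lambda^t\rangle_{\mathbb Q}\,dt=\sum_i\log\max(1,1/\lambda_i).$$
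Then
$$b^{-b}e^{\mu(\Lambda)}\ \le\ \#\{f:\|f\|<1\}\ \le\ \#\{f:\|f\|\le1\}\ \le\ 6^be^{\mu(\Lambda)}. \tag{2}$$
For the first inequality, take independent lattice vectors $e_i$ of norm $\lambda_i$, and count the integer combinations $\sum c_ie_i$ with $0\le c_i<1/(b\lambda_i)$. The last inequality follows from Henk's upper bound $2^{b-1}\prod_i\lfloor 2/\lambda_i+1\rfloor$ for the number of points in the closed unit ball [Hen].

Multiplying the norm by $2$ changes $\mu$ by at most $b\log2$. For a fixed pair $\mathbf N$, the set $\widehat\Gamma(m\mathbf N)$ is the open unit ball of a lattice of rank $O(m^d)$. Hence (2) gives
$$\ell(m\mathbf N+[\log2])=\ell(m\mathbf N)+o(m^{d+1}). \tag{3}$$

## 3. The counting inequality

Let $Z$ be a normal projective variety of dimension $n\ge0$ over a number field. Let $S\subset\operatorname{Rat}(Z)$ be a finite set containing a nonzero element. Pass to a modification on which the map to projective space defined by $S$ is a morphism, and put
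$$\overline M_S=\Big(-\min_{0\ne\phi\in S}(\phi),\ \big(\log\max_{\phi\in S}|\phi|_v\big)_v\Big).$$
This integral adelic divisor is nef, because it represents the pull-back of $\mathcal O(1)$ with the metrics defining the Weil height. By construction,
$$\overline N-\overline M_S=\min_{0\ne\phi\in S}\big(\overline N+\widehat{(\phi)}\big) \tag{4}$$
for every $\overline N$. Here the minimum is taken coefficientwise for divisors and pointwise for Green functions.

**Lemma 1.** *There is a nonempty finite set $U\subset\operatorname{Rat}(Z)^\times$ such that, for every $S$ as above,*
$$\log\#S\ \le\ \frac{(\overline M_S+\overline M_U)^{n+1}}{(n+1)!}+(\log6)\dim_{\mathbb Q}\langle S\rangle_{\mathbb Q}.$$

*Proof.* The variety $Z$ is geometrically integral over the number field $\kappa=H^0(Z,\mathcal O_Z)$. Let $\Omega$ be a $\mathbb Q$-basis of $\kappa$ containing $1$. Let $x_1,\dots,x_n$ be regular parameters at a smooth closed point. Put
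$$U=\{\omega x^\beta:\ \omega\in\Omega,\ \beta\in\{0,1\}^n\}.$$

For a finite set $\Sigma\subset\operatorname{Rat}(Z)$ and an integer $k\ge1$, let $\Sigma^{(k)}$ be the set of products $f_1\cdots f_k\,x^\beta$ with $f_i\in\Sigma$ and $\beta\in\{0,\dots,k-1\}^n$. We claim that
$$\dim_\kappa\langle\Sigma^{(k)}\rangle_\kappa\ \ge\ k^n\dim_\kappa\langle\Sigma\rangle_\kappa. \tag{5}$$

To prove this, extend scalars to $\overline\kappa$. The lexicographically smallest exponent in a Taylor expansion in $x_1,\dots,x_n$ defines a valuation $\nu\colon\operatorname{Rat}(Z_{\overline\kappa})^\times\to\mathbb Z^n$. By Gaussian elimination, the span of $\Sigma$ has a basis $(e_i)$ with distinct values $\nu(e_i)$. The functions $e_i^kx^\beta$, for $\beta\in\{0,\dots,k-1\}^n$, lie in the span of $\Sigma^{(k)}$. Their values $k\nu(e_i)+\beta$ are pairwise distinct, so they are linearly independent. This proves (5).

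Let $\Lambda=\langle S\rangle_{\mathbb Z}\subset\Lambda(\overline M_S)$, with the induced norm. Put $\overline L=\overline M_S+\overline M_U$ and $\Lambda_k=\Lambda(k\overline L)$. Every $\omega x^\beta$ with $\omega\in\Omega$ and $\beta\in\{0,\dots,k-1\}^n$ is a product of $k$ elements of $U$. Therefore
$$\Omega\cdot(\Lambda^t)^{(k)}\subset\Lambda_k^{kt}.$$
The $\mathbb Q$-span of the left side is the $\kappa$-span of $(\Lambda^t)^{(k)}$. So (5) gives
$$\dim_{\mathbb Q}\langle\Lambda_k^{kt}\rangle_{\mathbb Q}\ \ge\ k^n\dim_{\mathbb Q}\langle\Lambda^t\rangle_{\mathbb Q}.$$
Integrating over $t\ge0$, we get $\mu(\Lambda_k)\ge k^{n+1}\mu(\Lambda)$.

The lattice $\Lambda_k$ has rank $O(k^n)$. By (2) and (F2),
$$\mu(\Lambda)\ \le\ \lim_{k\to\infty}\frac{\mu(\Lambda_k)}{k^{n+1}}=\frac{\overline L^{\,n+1}}{(n+1)!}.$$
Finally, $S$ lies in the closed unit ball of $\Lambda$, so the last inequality in (2) proves the lemma. $\square$

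## 4. Unwinding the positivity conditions

Write $\mathbf N\preceq\mathbf N'$ if $\mathbf N'-\mathbf N$ becomes $Y$-effective after adding an $\mathbb R$-principal divisor. This relation does not depend on the modification. It is transitive and compatible with sums and positive scalars, because $Y$-effective pairs form a convex cone.

**Lemma 2.** *Let $X'$ be a modification of $X$.*

1. *If $\overline A$ is w-ample on $X'$, then $0\preceq[\gamma]\preceq\overline A$ for some $\gamma>0$.*
2. *A pair $\mathbf N$ on $X'$ is $Y$-big if and only if $\overline A\preceq\mathbf N$ for some w-ample $\overline A$ on $X'$.*
3. *If $\mathbf N$ is $Y$-big on $X'$ and $\overline B$ is an integral adelic divisor on any modification, then $\overline B\preceq C_1\mathbf N$ for some $C_1>0$.*

*Proof.* 1. Write $\overline A=\sum a_i\overline A_i$ as in the definition. For large $m$, the system $|mA_i|$ is base point free, so some nonzero $\phi_i\in\widehat\Gamma(m\overline A_i)$ satisfies $\operatorname{ord}_Y(mA_i+(\phi_i))=0$. Then $\overline A+\sum\frac{a_i}m\widehat{(\phi_i)}$ is strictly $Y$-effective.

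2. Necessity is clear. For sufficiency, first note that adding an $\mathbb R$-principal divisor preserves w-ampleness. Indeed, $a_1\overline A_1+c\widehat{(\phi)}$ is a positive combination of the two divisors $\overline A_1\pm k\widehat{(\phi)}$, for any integer $k>|c|/a_1$. Now suppose $\overline A\preceq\mathbf N$. By part 1, the pair $\mathbf N-(\frac12\overline A+\overline R)$ is strictly $Y$-effective for some $\mathbb R$-principal $\overline R$. So $\mathbf N$ is $Y$-big.

3. By parts 1 and 2, we have $a_1\overline A_1\preceq\mathbf N$ for some integral w-ample $\overline A_1$ and some $a_1>0$. We may assume that $\overline B$ lives on a modification $\tau\colon X''\to X'$.

For large $k$, the sheaf $\tau_*\mathcal O(-B)\otimes\mathcal O(kA_1)$ is globally generated. Since $\tau$ is an isomorphism over the generic point of $Y'$, there is $\phi$ such that $kA_1-B+(\phi)$ is effective and has order $0$ along $Y$. By (F1), $\overline B\preceq k\overline A_1+[c]$ for some $c>0$. By part 1, $[c]\preceq(c/\gamma)\overline A_1$. The assertion follows. $\square$

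From now on, $\mathbf D$ and $P$ are as in the Theorem, and $a=\operatorname{ord}_YE>0$. Note that $0\preceq\mathbf D$.

**Lemma 3.**

1. *There is $C>0$ such that $(1-C\eta)\mathbf D\preceq\mathbf D_u\preceq(1+C\eta)\mathbf D$ whenever $|u|\le\eta$.*
2. *If $\overline L$ is nef and $0\preceq\overline L\preceq\lambda\mathbf D$ with $\lambda>0$, then $h_Y(\overline L)\le\lambda^dP$.*
3. *If $\overline M$ is a $Y$-approximation of $\mathbf D$, then $\theta\overline M\preceq\mathbf D$ for $0<\theta<1$. If moreover $h_Y(\overline M)>0$, then $\overline M^{\,d+1}>0$.*

*Proof.* Using (F1), choose Green functions for $Y$ on $X$ such that $\overline Y\ge0$.

1. Choose a w-ample $\overline A$ on $X$ such that $\mathbf D-\overline A$ is $Y$-effective. Then $\operatorname{ord}_Y(D-A)=a$, so both divisors $D-A\pm aY$ are effective. By (F1), there is $c>0$ such that
$$0\preceq(\overline D-\overline A\pm a\overline Y+[c];\ E\pm aY).$$
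By Lemma 2, we have $0\preceq\overline A$ and $\pm a\overline Y+[c]\preceq C_1\mathbf D$ for some $C_1>0$. Hence
$$0\preceq(1+C_1)\mathbf D\pm a\,(0;Y).$$
Since $\mathbf D_u=\mathbf D+u\,(0;Y)$, we can take $C=(1+C_1)/a$.

2. By scaling, assume $\lambda=1$. Let $X'$ be a smooth modification carrying $\overline L$. If $S$ is a $\mathbb Q$-basis of the sections of a very ample divisor on $X'$, then $\overline M_S+[1]$ is nef. It is also w-ample, as the monomials in $S$ show. By Lemma 2, a small positive multiple $\overline A$ of it satisfies $\overline A\preceq\mathbf D$.

For $0<t<1$, the nef divisor $\overline L_t=(1-t)\overline L+t\overline A$ satisfies $t\overline A\preceq\overline L_t\preceq\mathbf D$. By part 2 of Lemma 2, $\overline L_t$ is $Y$-big and $\mathbf D-\overline L_t$ is $Y$-pseudo-effective. Thus $h_Y(\overline L_t)\le P$. The left side is a polynomial in $t$, and we let $t\to0$.

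3. The pair $\mathbf D-\theta\overline M=(\mathbf D-\overline M)+(1-\theta)\overline M$ is $Y$-big, so $\theta\overline M\preceq\mathbf D$. By Lemma 2, $\overline Y\preceq C_1\overline M$ for some $C_1>0$. Then (F3) gives $C_1\overline M^{\,d+1}\ge h_Y(\overline M)$. $\square$

For the rest of the paper, fix $C$ as in Lemma 3, and let $0<\eta<1/C$ and $-\eta\le r<s\le\eta$. For integers $j$ and $m\ge1$, put
$$W_j=\{\phi\in\operatorname{Rat}(X):\operatorname{ord}_Y\phi\ge j\},\qquad j(u)=\lceil m(a+u-\operatorname{ord}_YD)\rceil .$$
The condition $\operatorname{ord}_Y(mD+(\phi))\ge m(a+u)$ says exactly that $\phi\in W_{j(u)}$.

## 5. The upper bound

We prove the right-hand inequality of (1), for which we may assume $P<\infty$.

Let $y$ be a uniformizer of $\mathcal O_{X,Y}$. Apply Lemma 1 to the normalization of $Y$, and lift the resulting set to a finite set $U\subset\mathcal O_{X,Y}^\times$. By Lemma 2, there is $C'>0$ with
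$$\overline M_U+[\log2]\preceq C'\mathbf D. \tag{6}$$

**Filtering by order of vanishing.** Fix $m$. Let $T=\widehat\Gamma(m\mathbf D_r)$, and put
$$S_j=\widehat\Gamma(m\mathbf D_r+[\log2])\cap W_j,\qquad R_j=\{(y^{-j}\phi)|_Y:\ \phi\in S_j\}\subset\operatorname{Rat}(Y).$$
Thus $R_j$ is the image of $S_j$ in $W_j/W_{j+1}\cong\operatorname{Rat}(Y)$.

If two elements of $T$ are congruent modulo $W_j$, their difference lies in $S_j$. So each class of $T$ modulo $W_j$ has at most $\#S_j$ elements, and it splits into at most $\#R_j$ classes modulo $W_{j+1}$. We have $T\subset W_{j(r)}$ and $S_{j(s)}=\widehat\Gamma(m\mathbf D_s+[\log2])$. Therefore
$$\ell(m\mathbf D_r)\ \le\ \ell(m\mathbf D_s+[\log2])+\sum_{j(r)\le j<j(s)}\log\#R_j. \tag{7}$$

**Bounding one term.** Fix $j$ in this range with $R_j\ne\{0\}$. Write $j=m(a+u-\operatorname{ord}_YD)$, so that $r\le u<s$. The minimum of $\operatorname{ord}_Y$ on $S_j$ is exactly $j$. By (4), the pair
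$$m\mathbf D_u+[\log2]-\overline M_{S_j}$$
is therefore $Y$-effective.

We also have $0\preceq\overline M_S$ for every $S$: add $\widehat{(\phi)}$, where $\phi\in S$ has least order along $Y$. By (6) and Lemma 3, the nef divisor $\overline L_j=\overline M_{S_j}+\overline M_U$ satisfies
$$0\preceq\overline L_j\preceq\big(m(1+C\eta)+C'\big)\mathbf D,$$
and consequently
$$h_Y(\overline L_j)\le\big(m(1+C\eta)+C'\big)^dP.$$

If the minimum of $\operatorname{ord}_Y$ on a set $S$ is $0$, then the map to projective space defined by $S$ restricts on $Y'$ to the map defined by $S|_Y$. So $\overline M_S$ restricts to $\overline M_{S|_Y}$. Apply this to $U$ and to $y^{-j}S_j$. Since $\overline M_{y^{-j}S_j}=\overline M_{S_j}+j\widehat{(y)}$, we obtain
$$h_Y(\overline L_j)=(\overline M_{R_j}+\overline M_{U|_Y})^d.$$
Lemma 1, with $n=d-1$, now gives
$$\log\#R_j\ \le\ \frac{(m(1+C\eta)+C')^d}{d!}\,P+(\log6)\dim_{\mathbb Q}\langle R_j\rangle_{\mathbb Q}. \tag{8}$$
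This also holds, trivially, if $R_j=\{0\}$.

**Summing.** The spaces $\langle R_j\rangle_{\mathbb Q}$ embed in distinct graded pieces of $H^0(mD)$ for the filtration $(W_j)$. Their dimensions therefore add up to $O(m^d)$. The sum in (7) has at most $m(s-r)+1$ terms. From (3), (7) and (8),
$$\ell(m\mathbf D_r)\ \le\ \ell(m\mathbf D_s)+\frac{(s-r)(1+C\eta)^dP}{d!}\,m^{d+1}+o(m^{d+1}).$$
Dividing by $m^{d+1}/(d+1)!$ and taking upper limits gives
$$F(r)-F(s)\le(d+1)(s-r)(1+C\eta)^dP .$$

## 6. The lower bound

**Lemma 4.** *Let $\overline M$ be nef with $\overline M\preceq\mathbf D_r$. Put $V=\overline M^{\,d+1}$, $h=h_Y(\overline M)$ and $\rho=s-r$. If $V>\rho h$, then*
$$F(r)-F(s)\ \ge\ V-V\Big(1-\frac{\rho h}V\Big)^{d+1}.$$

*Proof.* Adding an $\mathbb R$-principal divisor to $\overline M$ changes neither $V$ nor $h$. So we may assume that $\mathbf D_r-\overline M$ is $Y$-effective. It suffices to prove
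$$F(r)-F(s)\ \ge\ V-\widehat{\operatorname{vol}}(\overline M;\rho Y) \tag{9}$$
and
$$\widehat{\operatorname{vol}}(\overline M;\rho Y)\ \le\ (V-\rho h)^{d+1}/V^d. \tag{10}$$

*Proof of (9).* Since $\mathbf D_r-\overline M$ is effective, $\widehat\Gamma(m\overline M)\subset\widehat\Gamma(m\mathbf D_r)$. Put $W=W_{j(s)}$. Since $\operatorname{ord}_Y(D-M)=a+r$, a nonzero $\phi$ lies in $W$ exactly when $\operatorname{ord}_Y(mM+(\phi))\ge m\rho$.

Choose representatives $\phi_1,\dots,\phi_p\in\widehat\Gamma(m\overline M)$ for the classes of $\widehat\Gamma(m\overline M)$ modulo $W$. Subtracting $\phi_i$ from the elements of its class shows that
$$\#\widehat\Gamma(m\overline M)\ \le\ p\cdot\#\widehat\Gamma(m\overline M+[\log2];\,m\rho Y).$$
On the other hand, $\widehat\Gamma(m\mathbf D_s)=\widehat\Gamma(m\mathbf D_r)\cap W$. So the translates $\phi_i+\widehat\Gamma(m\mathbf D_s)$ are disjoint and lie in $\widehat\Gamma(m\mathbf D_r+[\log2])$. Thus
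$$p\cdot\#\widehat\Gamma(m\mathbf D_s)\ \le\ \#\widehat\Gamma(m\mathbf D_r+[\log2]).$$
Eliminating $p$ and using (3), we get
$$\ell(m\overline M)+\ell(m\mathbf D_s)\ \le\ \ell(m\mathbf D_r)+\ell(m\overline M;m\rho Y)+o(m^{d+1}).$$
After division by $m^{d+1}/(d+1)!$, the first term converges to $V$ by (F2). Taking upper limits proves (9).

*Proof of (10).* Let $U_X$ be the set given by Lemma 1 for $X$. Let $S=\widehat\Gamma(m\overline M;m\rho Y)$. We need only consider those $m$ for which $S\neq\{0\}$.

By (4), the divisor $m\overline M-\overline M_S$ is effective and has order at least $m\rho$ along $Y$. By (F3),
$$\overline M^{\,d}\cdot\overline M_S\ \le\ m(V-\rho h).$$
By (F4),
$$(\overline M_S+\overline M_{U_X})^{d+1}\ \le\ V^{-d}\Big(m(V-\rho h)+\overline M^{\,d}\cdot\overline M_{U_X}\Big)^{d+1}.$$
The number $\overline M^{\,d}\cdot\overline M_{U_X}$ does not depend on $m$, and $S$ spans a space of dimension $O(m^d)$. So Lemma 1 yields
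$$(d+1)!\,\log\#S\ \le\ \frac{(V-\rho h)^{d+1}}{V^d}\,m^{d+1}+O(m^d).$$
This proves (10). $\square$

**End of the proof of the Theorem.** Let $\overline M_0$ be a $Y$-approximation of $\mathbf D$ with $h_Y(\overline M_0)>0$. Let $0<\theta<1-C\eta$, and put $\overline M=\theta\overline M_0$. By Lemma 3, we have $V=\overline M^{\,d+1}>0$ and
$$\overline M\preceq(1-C\eta)\mathbf D\preceq\mathbf D_u\qquad\text{for all }u\in[r,s].$$

Divide $[r,s]$ into $k$ equal intervals, with $k$ large, and apply Lemma 4 to each. Adding the results gives
$$F(r)-F(s)\ \ge\ kV\left(1-\Big(1-\frac{(s-r)\,h_Y(\overline M)}{kV}\Big)^{d+1}\right).$$
As $k\to\infty$, the right side tends to $(d+1)(s-r)\,\theta^d\,h_Y(\overline M_0)$. Letting $\theta\to1-C\eta$, we obtain
$$F(r)-F(s)\ \ge\ (d+1)(s-r)(1-C\eta)^d\,h_Y(\overline M_0).$$
This also holds when $h_Y(\overline M_0)=0$, because $F$ is nonincreasing.

Taking the supremum over $\overline M_0$ proves the left-hand inequality of (1). It also shows that $P<\infty$, since $F\le\widehat{\operatorname{vol}}(\overline D)<\infty$. Together with Section 5, this proves (1).

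Finally, apply (1) to the intervals $[0,\eta]$ and $[-\eta,0]$, and let $\eta\to0$. This gives $F'(0)=-(d+1)P$. $\blacksquare$

**Remark.** On a modification, we have read the base condition as a condition at the prime divisors of $X$, namely $\pi_*N\ge E$. One could instead require $N\ge\pi^*E$. This defines a number $P'\le P$ and leaves $F$ unchanged. Sections 4 and 5 hold word for word with this convention, so the upper bound in (1) holds with $P'$. Hence $P'=P$.

## References

- **[BS]** F. Ballaÿ and M. Sombra, *Approximation of adelic divisors and equidistribution of small points*, arXiv:2407.14978.
- **[BC]** S. Boucksom and H. Chen, *Okounkov bodies of filtered linear series*, Compos. Math. 147 (2011), 1205–1229.
- **[BFJ]** S. Boucksom, C. Favre and M. Jonsson, *Differentiability of volumes of divisors and a problem of Teissier*, J. Algebraic Geom. 18 (2009), 279–308.
- **[CT]** A. Chambert-Loir and A. Thuillier, *Mesures de Mahler et équidistribution logarithmique*, Ann. Inst. Fourier 59 (2009), 977–1014.
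- **[Che]** H. Chen, *Differentiability of the arithmetic volume function*, J. London Math. Soc. (2) 84 (2011), 365–384.
- **[Hen]** M. Henk, *Successive minima and lattice points*, Rend. Circ. Mat. Palermo (2) Suppl. 70 (2002), 377–384; arXiv:math/0204158.
- **[Iko15]** H. Ikoma, *On the concavity of the arithmetic volumes*, Int. Math. Res. Not. (2015); arXiv:1310.8424.
- **[Iko16]** H. Ikoma, *Adelic Cartier divisors with base conditions and the Bonnesen–Diskant-type inequalities*, arXiv:1602.02336.
- **[Iko18]** H. Ikoma, *Differentiability of the arithmetic volume function along the base conditions*, arXiv:1807.11680.
- **[LM]** R. Lazarsfeld and M. Mustață, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. (4) 42 (2009), 783–835.
- **[Mor]** A. Moriwaki, *Adelic divisors on arithmetic varieties*, Mem. Amer. Math. Soc. 242 (2016), no. 1144; arXiv:1302.1922.
- **[Yua]** X. Yuan, *On volumes of arithmetic line bundles*, Compos. Math. 145 (2009), 1447–1464.
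- **[YZ]** X. Yuan and T. Zhang, *Effective bounds of linear series on algebraic varieties and arithmetic varieties*, arXiv:1401.5772.
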